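# Charge and spin cannot both be localised in the ground state of the 2D disordered Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how far the effect of changing one site energy reaches in the ground state of the disordered Hubbard model on an $L\times L$ torus. For localised free electrons it decays exponentially. We prove that this fails for every repulsion $U>0$ and every disorder strength, in an explicit range of chemical potentials. If the density response decays exponentially, then the summed response of the spin correlations beyond distance $L/4$ is of order one in a fraction of samples that stays positive as $L\to\infty$. With no assumption on the density, this fraction is at least $\exp(-C\ln^2L)$. The proof is non-perturbative in $U$ and holds in any dimension.

## I. Introduction

A strong random potential localises free electrons [1], and scaling theory predicts that in two dimensions (2D) any disorder is enough [2]. At strong disorder the eigenstates and the Fermi projection are known rigorously to decay exponentially [3,4]. The ground state is then nearsighted [5]: a local change of the potential has an exponentially small effect far away [6]. Metallic behaviour in dilute 2D electron gases, and its suppression by a parallel magnetic field [7], raised the question of how much of this survives for interacting electrons with spin.

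Caldara, Srinivasan and Shepelyansky [8] studied this question for the Hubbard model by projector quantum Monte Carlo on lattices up to $10\times10$. They measured the Green function and the density response to a change of the disorder. They concluded that repulsion rearranges the charge locally and leaves the ground state localised. Later simulations found that repulsion spreads an added electron, but could not decide whether there is a transition [9]. Rigorous work has treated Hartree–Fock approximations [10,11] and the half-filled Mott insulator without site disorder [12].

The spin sector has long been expected to behave differently. Repulsion creates local moments in rare regions [13], and these should pair over long distances [14]. The work closest to ours is that of Yu, Jiang, Nandkishore and Raghu [15], who found numerically that disordered Hubbard chains have exponential charge correlations and power-law spin correlations. For random magnets with half-odd spin per cell, Kimchi, Nahum and Senthil [16] conjectured constraints of Lieb–Schultz–Mattis type and supported them with an argument for chains. We know of no corresponding theorem for the 2D Hubbard model with site disorder.

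Here we apply the response test of Ref. [8] to both charge and spin, at all large sizes. We prove that the two responses cannot both decay exponentially. If the charge response does, the summed spin response does not decay at all. The conclusion of Ref. [8] therefore cannot hold for the ground state as a whole.

Section II defines the model and develops the method. Section III gives the results, first for $U=0$ and then with interactions. Section IV says what remains open.

## II. Model and method

On $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $L\ge4$ and $t\neq0$, let

$$H=-t\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})+\sum_x(\epsilon_x-\mu)n_x+U\sum_xn_{x\uparrow}n_{x\downarrow}.\tag{1}$$

The $\epsilon_x$ are independent and uniform on $[-W/2,W/2]$, with $W>0$. We write $D=2d|t|$, $r=\lfloor L/4\rfloor$, and $|x|$ for the sup distance on the torus. The state $\langle\cdot\rangle$ is the normalised projector on the ground space in Fock space. We fix $\mu$ because at fixed particle number even localised free electrons respond at arbitrary distance [17].

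Replace $\epsilon_0$ by an independent copy, and let $\delta$ denote the resulting change of an expectation value. The far responses of charge and spin are

$$Y_c(\rho)=\sum_{|x|\ge\rho}|\delta\langle n_x\rangle|,\qquad Y_s=\sum_{|x|\ge r}\sum_y|\delta\langle{\bf S}_x\cdot{\bf S}_y\rangle|.\tag{2}$$

The method has three parts. We show that the ground state has a definite total spin, derive a parity constraint from this, and construct samples to which the constraint applies.

**Lemma 1.** *For $U\ne0$, almost surely all ground states have the same particle number $N$ and the same total spin $S$.*

*Proof.* Adding $s$ to every $\epsilon_x$ shifts the $N$-particle sector by $sN$. Two sectors thus tie for at most one $s$, and $N$ is almost surely definite.

Fix $N$, and let $\chi_S(E,\epsilon)$ be the characteristic polynomial of $H$ in the spin-$S$ sector. If $\chi_S$ and $\chi_{S'}$ have no common factor, their resultant is a nonzero polynomial in $\epsilon$, and the two spectra are almost surely disjoint. It therefore suffices to show that any nonconstant factor $f$ of $\chi_S$, taken monic in $E$, determines $S$.

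Call $q\in\{0,1,2\}^\Lambda$ with $\sum_xq_x=N$ a pattern. Put $\epsilon=Mu$, with the numbers $u\cdot q$ distinct and $M\to\infty$. The total degree of $\chi_S$ equals its degree in $E$, so the same is true of $f$. Hence

$$f(Mz,Mu)=M^{\deg f}\,[f_0+M^{-1}f_1+\dots],\qquad f_0=\prod_q(z-u\cdot q)^{m_q},$$

where the $f_j$ are polynomials in $(z,u)$. Call $q$ *present* if $m_q>0$. The sum of the $m_q$ roots of $f$ near $Mu\cdot q$ is $(M/2\pi i)\oint z\,\partial_z\ln f(Mz,Mu)\,dz$. Expanding the integrand and taking residues gives:

$(*)$ Each coefficient of this sum in powers of $1/M$ is rational in $u$. Its poles lie on hyperplanes $u\cdot(q-q')=0$ with $q'\ne q$ present.

Degenerate perturbation theory computes the same coefficients. With $u_{xy}=u_x-u_y$, the eigenvalues near $Mu\cdot q$ are

$$Mu\cdot q+{\rm const}+\frac{\alpha_q}{M}+\frac{\beta_q+4t^2Uk}{M^2}+O(M^{-3}),$$

$$\alpha_q=t^2\sum_{\langle xy\rangle}\frac{q_x-q_y}{u_{xy}},\qquad\beta_q=-2t^2U\sum_{\langle xy\rangle:\,|q_x-q_y|=2}\frac1{u_{xy}^2}.$$

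Here $k$ runs over the spin-$S$ eigenvalues of

$$K_q=\sum_{\langle xy\rangle:\,q_x=q_y=1}\frac{\frac14-{\bf S}_x\cdot{\bf S}_y}{u_{xy}^2}\ \ge0 .$$

These terms come from one hop and its reverse. Three hops cannot restore a pattern, since the lattice has no triangles, and four hops contribute $O(M^{-3})$.

Suppose $q$ is present and has a bond with $q_x=1$, $q_y\ne1$. Then $m_q\alpha_q$ has a pole at $u_{xy}=0$. By $(*)$, some present $q'$ has $q'-q$ parallel to $e_x-e_y$. The only such pattern is $q$ with $q_x$ and $q_y$ exchanged. Singly occupied sites can thus be moved freely among present patterns. We may therefore choose a present $q$ that has the least possible number $j$ of singly occupied sites, and in which these sites form a connected set.

Let $k_q(u)$ be the sum of the $m_q$ values of $k$ that belong to $f$. By $(*)$ it is rational, with poles only on real hyperplanes. Moreover

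$$0\le k_q\le m_q\sum_{\langle xy\rangle:\,q_x=q_y=1}u_{xy}^{-2}.$$

So a pole can occur only at $u_{xy}=0$ for a bond with $q_x=q_y=1$. By $(*)$ this would require a present pattern with $j-2$ singly occupied sites, contrary to the choice of $q$. Thus $k_q$ is a polynomial, and the bound forces $k_q=0$.

Hence $K_q$ has a null vector of spin $S$. Such a vector is symmetric under exchange on every bond of a connected set of $j$ spins, so $S=j/2$. ∎

We now perturb two sites, $a=0$ and $b=2re_1$. Choosing the original or the resampled energy at each gives four samples, labelled by $\nu=(\nu_a,\nu_b)\in\{0,1\}^2$. Call two samples that differ at one site an *edge*. There are four edges, each with its own $Y_c$ and $Y_s$, measured from the site at which the samples differ. By translation invariance these have the same law as (2).

**Lemma 2.** *Let $U\neq0$. Almost surely, if $N$ changes by an odd number along all four edges, then some edge has $Y_s\ge1/8$.*

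*Proof.* By Lemma 1, each sample has

$$X_\nu:=\sum_{x,y}\langle{\bf S}_x\cdot{\bf S}_y\rangle_\nu=S_\nu(S_\nu+1).$$

This lies in $\mathbb Z$ for even $N$ and in $\mathbb Z+\frac34$ for odd $N$. The samples $00$ and $11$ have one parity, and $01$ and $10$ have the other. Therefore

$$X_{00}+X_{11}-X_{01}-X_{10}\in\mathbb Z+\tfrac12.\tag{3}$$

Every $x$ is at distance at least $r$ from $a$ or from $b$. In the first case, write the $(x,y)$ term of (3) as a difference of changes along the two $a$-edges. In the second case use the two $b$-edges. The four values of $Y_s$ then sum to at least $1/2$. ∎

To produce odd changes of $N$ we use two wells that each bind one electron, surrounded by empty barriers. For the rest of this section assume

$$U>0,\qquad -W/2-D<\mu<W/2-D.\tag{4}$$

Fix $\kappa>0$ such that $v:=\mu+De^\kappa<W/2$. Then $v>-W/2$, and $p:=\mathbb P\{\epsilon_0<v\}$ lies in $(0,1)$.

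**Lemma 3.** *Let $\psi$ be a normalised ground vector of (1), possibly with some bonds removed. If $\epsilon_y-\mu\ge De^{\kappa/2}$ whenever $|y-x|<j$, then $\|c_{x\sigma}\psi\|\le e^{-\kappa j/2}$.*

*Proof.* Put $u_y=\|c_{y\sigma}\psi\|$. Since $\psi$ minimises the energy in Fock space and $U>0$,

$$0\le\langle\psi,c^\dagger_{y\sigma}[H,c_{y\sigma}]\psi\rangle\le-(\epsilon_y-\mu)u_y^2+|t|\,u_y\sum_{z\sim y}u_z .$$

So $u_y\le e^{-\kappa/2}\max_{z\sim y}u_z$ at the sites in question. Iterate $j$ times and use $u_z\le1$. ∎

**Lemma 4.** *There are an integer $\ell$ and energies $w_x$ $(0<|x|\le\ell)$ and $w_\pm$ in $(-W/2,W/2)$ such that the following holds for all small $\eta>0$ and all $R\ge\ell$. Suppose that*

$$|\epsilon_x-w_x|\le\eta\quad(0<|x|\le\ell),\qquad\epsilon_x\ge v\quad(\ell<|x|\le R).$$

*For $|\lambda|\le\eta$, consider the isolated cube $|x|\le R$ with potential $\epsilon+\lambda$. Its ground states have no electron if $|\epsilon_0-w_+|\le\eta$, and exactly one electron if $|\epsilon_0-w_-|\le\eta$.*

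*Proof.* On $\mathbb Z^d$ let $w_x=w_*$ for $|x|\le\ell_0$ and $w_x=v$ otherwise. Let $h_w$ be the one-particle Hamiltonian with potential $w$. For $w_*=v$ its spectrum begins at $v-D>\mu$. For $-W/2<w_*<\mu+D$ and large $\ell_0$ it begins below $\mu$. By continuity we can choose $w_*\in(-W/2,v)$ so that it begins exactly at $\mu$.

The essential spectrum begins at $v-D$, so $\mu$ is an isolated eigenvalue, with some gap $g>0$ above it. By Perron–Frobenius it is simple, and its normalised eigenfunction $\phi$ vanishes nowhere. (The sign of $t$ can be gauged away on $\mathbb Z^d$.) Put $I=\sum_x|\phi(x)|^4$.

We bound the energy (1) of $N\ge2$ electrons in the potential $w$. For $N\ge3$ it is at least $(N-2)g$. For $N=2$, let $\Pi$ project on the singlet with both electrons in $\phi$, and let $\Pi'$ project on double occupancy. The Hamiltonian is at least $g(1-\Pi)+U\Pi'$. Since $\Pi$ has rank one and ${\rm Tr}\,\Pi\Pi'=I$, we have $\Pi-\Pi'\le\sqrt{1-I}$. The energy is therefore at least $\min(g,U)I/2$. In all cases it is at least $\gamma N$, where $\gamma=\min(g,U)I/4$. Restriction to a cube preserves this bound.

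Set $w_\pm=w_*\pm\theta$, with $0<\theta<\gamma/3$ so small that $w_\pm\in(-W/2,W/2)$. Since $\phi(0)\ne0$, there is $\zeta>0$ with the following two properties. Replacing $w_0$ by $w_+$ raises the lowest level to at least $\mu+4\zeta$. Replacing it by $w_-$ lowers that level to at most $\mu-4\zeta$. Choose $\ell\ge\ell_0$ so that in the second case the lowest level of the cube $|x|\le\ell$ is at most $\mu-3\zeta$. Let $\eta\le\min(\zeta,\theta)$.

We have $\epsilon+\lambda\ge w-3\theta$ throughout the cube, so every sector with $N\ge2$ has positive energy. The vacuum has energy zero. The lowest one-electron energy is at least $4\zeta-2\eta>0$ in the first case, and at most $-3\zeta+2\eta<0$ in the second. ∎

Fix $\eta$ as in Lemma 4. Take it so small that the $\eta$-neighbourhoods of $w_x$ and $w_\pm$ lie in $[-W/2,W/2]$, that $2\eta\le W/2-v$, and that $\eta\le D(e^\kappa-e^{\kappa/2})$. Define

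$$P(\rho)=c_0\,(1-p)^{(25d\,\kappa^{-1}\ln\rho)^d},\qquad c_0=\tfrac18(2\eta/W)^{2(2\ell+1)^d+2}.\tag{5}$$

The next lemma controls the charge near the wells while assuming nothing about the state of the rest of the lattice.

**Lemma 5.** *There is $\rho_0$, independent of $L$, such that the following holds for $\rho_0\le\rho\le r$. Let $B$ be the union of the cubes $|x-a|<\rho$ and $|x-b|<\rho$. If $\rho=r$, one may instead take $B=\Lambda$. Put $N_B=\sum_{x\in B}n_x$. With probability at least $4P(\rho)$, $\langle N_B\rangle$ increases by an amount in $[\frac34,\frac54]$ along each of the four edges.*

*Proof.* Put

$$V=(5\rho)^d\ge|B|,\qquad R=\lceil(2d+1)\kappa^{-1}\ln\rho\rceil,\qquad\tau=\frac{\eta}{64V^2}.$$

For large $\rho$ we have $\ell\le R$ and $2R<\rho$. Let $\mathcal A$ be the event that, around each of $a$ and $b$:

- the hypotheses of Lemma 4 hold out to radius $2R$;
- the original central energy is within $\eta$ of $w_+$;
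- the resampled central energy is within $\eta$ of $w_-$.

For large $\rho$,

$$\mathbb P(\mathcal A)\ge8c_0(1-p)^{2(4R+1)^d}\ge8P(\rho).$$

We condition on $\mathcal A$. Let $e_\nu(\lambda)$ be the ground energy of $H+\lambda N_B$ in sample $\nu$.

*Decoupling.* Let $Q$ be the union of the cubes of radius $R$ around $a$ and $b$. Remove the $4d(2R+1)^{d-1}$ bonds that leave $Q$. For $|\lambda|\le\tau$, Lemma 3 applies with $j=R-\ell$ at their endpoints, both before and after the removal. Using each ground state as a trial state for the other Hamiltonian shows that the ground energy changes by at most

$$\xi=16d|t|(2R+1)^{d-1}e^{-\kappa(R-\ell)}.$$

Since $\xi=O(\rho^{-2d-1}\ln^{d-1}\rho)$, we have $\xi\le\tau/32$ for large $\rho$.

Let $F(\lambda)$ be the ground energy of the decoupled exterior $\Lambda\setminus Q$. It does not depend on $\nu$. By Lemma 4 there are constants $C_\nu$ such that

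$$|e_\nu(\lambda)-F(\lambda)-(\nu_a+\nu_b)\lambda-C_\nu|\le\xi,\qquad|\lambda|\le\tau .$$

The variational principle gives

$$\frac{e_\nu(\tau)-e_\nu(0)}{\tau}\le\langle N_B\rangle_\nu\le\frac{e_\nu(0)-e_\nu(-\tau)}{\tau}.$$

Hence the four numbers $\langle N_B\rangle_\nu-\nu_a-\nu_b$ lie in one interval of length $J+1/8$, where

$$J=\frac{2F(0)-F(\tau)-F(-\tau)}{\tau}\ge0 .$$

It remains to show that $J\le1/8$ with conditional probability at least $1/2$.

*Averaging.* Following Wegner [18], shift all the energies in $B\setminus Q$ by $s$. This replaces $F(\lambda)$ by $F(\lambda+s)$ and $J$ by a function $J(s)$. Since $F$ is concave with slope in $[0,2V]$, we have $\int_{\mathbb R}J(s)\,ds\le2V\tau$. The set where $J(s)>1/8$ thus has measure at most $16V\tau$.

Given $\mathcal A$, the shifted variables are independent and uniform on intervals of length at least $2\eta$. The shift changes their joint law by at most $V|s|/(2\eta)$ in total variation. Averaging over $s\in[0,\eta/V]$ gives

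$$\mathbb P\{J>\tfrac18\mid\mathcal A\}\le\frac{16V^2\tau}{\eta}+\frac14=\frac12 .\qquad∎$$

## III. Results and discussion

We begin with $U=0$, which shows what localisation implies for the quantities (2). Let $h$ be the one-particle Hamiltonian and $G=(h-\mu-i\omega)^{-1}$. For large $W/|t|$ there are $s\in(0,1)$ and $A,m>0$ such that

$$\mathbb E|G(x,y)|^s\le Ae^{-m|x-y|}\tag{6}$$

for all $L$, $\mu$ and $\omega\neq0$ [3]. The following consequence is standard [4,6].

**Proposition.** *If $U=0$ and (6) holds, then $\mathbb EY_c(\rho)\le Ce^{-m\rho/3}$ and $\mathbb EY_s\le Ce^{-mr/3}$, uniformly in $L$.*

*Proof.* Let $\Gamma$ be the Fermi projection. Then $\langle n_x\rangle=2\Gamma(x,x)$ and

$$\langle{\bf S}_x\cdot{\bf S}_y\rangle=\tfrac32\big[\mathbf 1_{x=y}\Gamma(x,x)-|\Gamma(x,y)|^2\big],\qquad\delta\Gamma=-\frac1{2\pi}\int\delta G\,d\omega .$$

Write $G'$ for the resolvent after resampling. The resolvent identity bounds $|\delta G(x,y)|$ by $W|G(x,0)G'(0,y)|$, and also by $\min(2/|\omega|,W/\omega^2)$. Multiply the power $s/2$ of the first bound by the power $1-s/2$ of the second, which is integrable in $\omega$. Cauchy–Schwarz and (6) give $\mathbb E|\delta\Gamma(x,y)|\le Ce^{-m(|x|+|y|)/2}$. Now sum over $x$ and $y$. ∎

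With repulsion, these two bounds become incompatible.

**Theorem 1.** *Let $U>0$ and $W>0$, and let $\mu$ or $U-\mu$ lie in $(-W/2-D,\,W/2-D)$. Let $P$ be the corresponding function (5). For all $L$ and $\rho$ with $\rho_0\le\rho\le r$,*

$$\mathbb P\{Y_s\ge\tfrac18\}+\mathbb P\{Y_c(\rho)\ge\tfrac12\}\ge P(\rho),\tag{7}$$

$$\mathbb P\{Y_s\ge\tfrac18\}\ge P(r).\tag{8}$$

*Proof.* The particle-hole map $c_{x\uparrow}\to c^\dagger_{x\downarrow}$, $c_{x\downarrow}\to-c^\dagger_{x\uparrow}$ preserves ${\bf S}_x$. It sends $n_x$ to $2-n_x$ and $(t,\epsilon,\mu)$ to $(-t,-\epsilon,U-\mu)$. We may therefore assume (4).

Consider the event of Lemma 5, with $B$ the union of the two cubes. Sites outside $B$ are at distance at least $\rho$ from both $a$ and $b$. If an edge has $Y_c(\rho)<1/2$, then $N$ changes along it by an integer within $3/4$ of $1$, hence by exactly $1$. If this holds for all four edges, Lemma 2 applies.

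So on this event some edge has $Y_c(\rho)\ge1/2$ or $Y_s\ge1/8$. A union bound over the four edges gives (7). For (8) take $\rho=r$ and $B=\Lambda$, so that $N_B=N$ and no condition on $Y_c$ is needed. ∎

The right-hand side of (7) does not depend on $L$. This gives the main consequence, which we state in two dimensions.

**Corollary.** *Let $d=2$, under the hypotheses of Theorem 1, and let $L$ be large.*

*(i) We have $\mathbb P\{Y_s\ge\frac18\}\ge e^{-C\ln^2L}$. In particular, $\mathbb EY_s$ decays more slowly than any stretched exponential.*

*(ii) Suppose that $\sup_L\mathbb EY_c(\rho)\le C'e^{-\rho^\alpha}$ for some $\alpha>0$. Then there is $c>0$, independent of $L$, such that*

$$\mathbb P\{Y_s\ge\tfrac18\}\ge c,\qquad\max_{|x|\ge r,\;y}\mathbb E|\delta\langle{\bf S}_x\cdot{\bf S}_y\rangle|\ge\frac{c}{8L^4}.$$

*Proof.* Part (i) is (8). For (ii), fix $\rho\ge\rho_0$ with $2C'e^{-\rho^\alpha}\le P(\rho)/2$. Markov's inequality and (7) give the first bound with $c=P(\rho)/2$. The second follows because $Y_s$ has at most $L^4$ terms. ∎

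The pair $(x,y)$ in part (ii) can be of two kinds. If $|x-y|\ge r/2$, the averaged correlation $\mathbb E|\langle{\bf S}_x\cdot{\bf S}_y\rangle|$ is itself at least $c/(16L^4)$. Otherwise both sites are at distance at least $r/2$ from the perturbation and still respond to it.

In 2D the range of Theorem 1 is as follows. The lattice is empty for $\mu<-W/2-4|t|$ and full for $\mu>U+W/2+4|t|$.

- If $U<W-8|t|$, the theorem covers every $\mu$ between these values.
- If $U=W-8|t|$, it misses only the symmetric point $\mu=U/2$. It thus includes quarter filling at $W=10t$ and $0<U\le2t$, inside the range simulated in Ref. [8].
- For $W\gg|t|$ it covers all densities below $1-O(\sqrt{|t|/W})$, for every $U>0$.

For the last statement, note that the ground energy per site lies between its $t=0$ value and that value minus $D$. By concavity in $\mu$, the mean density is at least $(\mu-s+W/2)/W-D/s$ for any $s>0$ and any $\mu<W/2$. Take $s=\sqrt{DW}$ and let $\mu$ approach $W/2-D$.

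We have not shown that quarter filling at $W=7t$, $U=6t$, the main example of Ref. [8], lies in this range. The next theorem applies to all parameters. It replaces the wells by a quantity that can be measured.

**Theorem 2.** *Let $U\ne0$, with $W$ and $\mu$ arbitrary. Suppose that $\Phi(\rho):=\sup_L\mathbb EY_c(\rho)\to0$ as $\rho\to\infty$. Let $\pi_L$ be the probability that $\delta N$ is odd. Then, as $L\to\infty$,*

$$\mathbb P\{Y_s\ge\tfrac18\}\ge\tfrac14\pi_L^2-o(1).$$

*Proof.* Let $\bar n_x$ be the conditional expectation of $\langle n_x\rangle$ given the $\epsilon_z$ with $|z-x|<\rho'$. Resampling the other energies one at a time, and using translation invariance, gives $\mathbb E|\langle n_x\rangle-\bar n_x|\le\Phi(\rho')$.

Let $Z_a$ be the change of $\sum_{|x-a|<\rho}\bar n_x$ when $\epsilon_a$ is resampled, and define $Z_b$ in the same way. If $\rho+\rho'\le r$, these two variables depend on disjoint sets of sites. They are then independent, and $Z_a$ is the same for both $a$-edges, as is $Z_b$ for both $b$-edges.

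Along each edge, the change of $N$ differs from the corresponding $Z$ by at most

$$\alpha=\Phi(\rho)+2(2\rho)^d\,\Phi(\rho')$$

in mean. It therefore equals the integer nearest to $Z$, except with probability at most $2\alpha$. All four changes are then odd with probability at least

$$(\pi_L-2\alpha)_+^2-8\alpha\ge\pi_L^2-12\alpha .$$

Lemma 2 and a union bound give $\mathbb P\{Y_s\ge\frac18\}\ge\pi_L^2/4-3\alpha$. Choosing first $\rho$ and then $\rho'$ large makes $\alpha$ arbitrarily small. ∎

For free electrons $\pi_L=0$, because every level is filled with two electrons at once. The repulsion enters the construction of odd changes through the constant $\gamma$ of Lemma 4, which is positive for every $U>0$ and vanishes at $U=0$.

Our results do not conflict with the data of Ref. [8], which concern charge observables on small lattices at fixed $N$. They limit what can be inferred from those data. If the rapid decay of the density response persists at large sizes and fixed $\mu$, then part (ii) of the Corollary applies, and the spin response is long-ranged in a finite fraction of samples. This is consistent with the behaviour of chains [15]. Unlike the constraints proposed in Ref. [16], ours needs no fixed spin per cell. Unlike the known obstruction to many-body localisation from non-Abelian symmetry [19], it concerns the ground state.

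## IV. Conclusions

For every $U>0$ and $W>0$, and for $\mu$ in the range of Theorem 1, the ground state of the disordered Hubbard model is not exponentially nearsighted uniformly in the volume. In 2D the far spin response is of order one with probability at least $\exp(-C\ln^2L)$. If the charge response is exponentially localised, that probability stays bounded away from zero. At strong disorder, arbitrarily weak repulsion therefore destroys a property that the Anderson insulator provably has.

We have neither proved nor disproved exponential decay of the Green function, or of the density response alone, at all distances. Our theorems do not imply conduction. They also concern distances comparable with $L$, and do not give the decay law at fixed distance in a limiting state. Whether the charge sector by itself stays localised in two dimensions remains open.

## References

1. P. W. Anderson, Phys. Rev. **109**, 1492 (1958).
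2. E. Abrahams, P. W. Anderson, D. C. Licciardello and T. V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979).
3. M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993); M. Aizenman and S. Warzel, *Random Operators* (AMS, 2015), Ch. 6.
4. M. Aizenman and G. M. Graf, J. Phys. A **31**, 6783 (1998).
5. E. Prodan and W. Kohn, Proc. Natl. Acad. Sci. USA **102**, 11635 (2005).
6. A. Dietlein, M. Gebert and P. Müller, arXiv:1701.02956.
7. S. V. Kravchenko *et al.*, Phys. Rev. B **50**, 8039 (1994); D. Simonian *et al.*, Phys. Rev. Lett. **79**, 2304 (1997).
8. G. Caldara, B. Srinivasan and D. L. Shepelyansky, arXiv:cond-mat/0004092.
9. B. Srinivasan, G. Benenti and D. L. Shepelyansky, arXiv:cond-mat/0301623.
10. R. Ducatez, arXiv:1602.02896.
11. R. Matos and J. Schenker, arXiv:1906.10800.
12. T. Grover, arXiv:2612.19847.
13. M. Milovanović, S. Sachdev and R. N. Bhatt, Phys. Rev. Lett. **63**, 82 (1989); R. N. Bhatt and D. S. Fisher, Phys. Rev. Lett. **68**, 3072 (1992).
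14. R. N. Bhatt and P. A. Lee, Phys. Rev. Lett. **48**, 344 (1982).
15. J. Yu, H.-C. Jiang, R. Nandkishore and S. Raghu, arXiv:2206.03297.
16. I. Kimchi, A. Nahum and T. Senthil, Phys. Rev. X **8**, 031028 (2018).
17. V. Khemani, R. Nandkishore and S. L. Sondhi, Nature Phys. **11**, 560 (2015).
18. F. Wegner, Z. Phys. B **44**, 9 (1981).
19. A. C. Potter and R. Vasseur, Phys. Rev. B **94**, 224206 (2016).
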